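\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\sem}{\setminus}
\newcommand{\lin}{\overline}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Green's function and Minkowski content measure of the exceptional times of dynamical percolation}
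\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Ex$ be the set of times at which the origin lies in an infinite cluster of critical dynamical percolation on the triangular lattice, and let $\mu$ be the local time of Hammond, Pete and Schramm. We prove that almost surely the support of $\mu$ is all of $\Ex$, and that $\mu$ is the Minkowski content measure on $\Ex$ when the length of the $r$-neighborhood is divided by $C\alpha(r^{-4/3})=r^{5/36+o(1)}$. Here $\alpha$ is the static one-arm probability. We also prove that the normalized time during which the origin is connected to distance $n$ converges to $\mu$ in $L^2$. The same results hold in the half-plane, where the normalization is a pure power and $\mu$ is a constant multiple of the $5/9$-dimensional Minkowski content.
\end{abstract}

\tableofcontents

\section{Introduction}
Dynamical percolation, introduced by H\"aggstr\"om, Peres and Steif \cite{HaPS} and independently by Benjamini, is the stationary process in which every site of a percolation configuration is resampled at rate one. At the critical point of the triangular lattice, there is a.s.\ no infinite cluster at a fixed time. Schramm and Steif \cite{SS} proved that the set $\Ex$ of times at which the cluster of the origin is infinite is nevertheless nonempty. Garban, Pete and Schramm \cite{GPS10} showed that its Hausdorff dimension is $31/36$, and that the corresponding dimension in the half-plane is $5/9$. Tassion and Vanneuville \cite{TV} gave another proof, together with two-time estimates for all arm events.

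Hammond, Pete and Schramm \cite{HPS} constructed a local time $\mu$ on $\Ex$ as a martingale limit, and showed that the configuration at a $\mu$-typical time is Kesten's incipient infinite cluster. Their construction uses the whole process and not just the set $\Ex$. They left three problems about it open.
\begin{enumerate}
\item[(1)] Let $\alpha(n)$ be the probability that the origin is connected to distance $n$. Does the time spent in this event, divided by $\alpha(n)$, converge in $L^2$ (\cite[Section 1.2]{HPS})? They showed that the limit would have to be $\mu$.
\item[(2)] Is the support of $\mu$ all of $\Ex$ (\cite[Section 2]{HPS})?
\item[(3)] Is $\mu$ the $31/36$-dimensional Minkowski content of $\Ex$ (\cite[end of Section 2]{HPS})?
\end{enumerate}

We answer (1) and (2) affirmatively. For (3), let $\lambda$ be Lebesgue measure and let $p(\eps)=\PP[\Ex\cap[0,\eps]\ne\emptyset]$. We prove that almost surely, for every compact interval $I$,
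\begin{equation}\label{main}
\lim_{r\to0^+}\frac{\lambda\{t:\dist(t,\Ex\cap I)\le r\}}{p(2r)}=\mu(I),
\end{equation}
and that $p(\eps)\sim C\alpha(\eps^{-4/3})$. In particular, $\Ex$ and $\mu$ determine each other. In the half-plane, the arm asymptotics of Du, Gao, Li and Zhuang \cite{DGLZ} turn the denominator into a multiple of $r^{4/9}$. In the whole plane it is regularly varying with index $5/36$, and we do not remove the slowly varying factor. By (\ref{main}), removing it is equivalent to the convergence of $n^{5/48}\alpha(n)$ to a positive finite limit. That is a question on static percolation (cf.\ \cite[Problem 3.1]{Sch}), which we do not treat. Nor do we treat the question in \cite{HPS} on an exact Hausdorff gauge.

Our plan comes from Zhan's work \cite{Zhan} on the intersection of an SLE$_\kappa(\underline\rho)$ curve with the real line, which builds on \cite{LR,Law}. There, the rescaled conditional probability of hitting a short interval converges to a Green's function. A two-point estimate with a rate then gives almost sure convergence of the neighborhoods, and the Green's function identifies the limit with a measure that was first defined by martingale methods. Other recent constructions of Minkowski content include \cite{HLLS} for Brownian cut points and \cite{MY} for CLE gaskets.

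Here the real line is the time axis, and the filtration is obtained by revealing the entire histories of the sites in a growing ball. The Green's function turns out to be the density of the incipient infinite cluster. The main obstacle is that the event $\{\Ex\cap[0,\eps]\ne\emptyset\}$ involves infinitely many times and scales, and there is no explicit diffusion that describes it. We prove that, conditionally on a connection far beyond the correlation length at some time in $[0,\eps]$, this interval carries local time with probability close to one, uniformly in $\eps$. The second moment method alone bounds this probability only by a positive constant. The stronger statement solves (2), and lets us replace the hitting event by one that involves finitely many times and sites.

Section \ref{S2} collects the percolation tools and recalls the local time. Sections \ref{S3} and \ref{S4} contain one- and two-point estimates for connection at finitely many times, and solve (1). Section \ref{S5} shows that visited intervals carry local time. Section \ref{S6} derives the Green's function and the asymptotics of $p(\eps)$. Section \ref{S7} proves (2) and (\ref{main}).

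\section{Preliminaries}\label{S2}
\subsection{Dynamical percolation}
Let $\TT=\mathbb Z+e^{i\pi/3}\mathbb Z$, and let $|x|$ be the graph distance from $x$ to $0$. Throughout, $\LL$ is either $\TT$ or $\{x\in\TT:\operatorname{Im}x\ge0\}$, and connections are taken in $\LL$. Put $B_n=\{x\in\LL:|x|\le n\}$ and $S_n=\{x\in\LL:|x|=n\}$, with non-integer radii rounded down. A \emph{circuit} is a self-avoiding loop surrounding $0$ if $\LL=\TT$. In the half-plane it is a self-avoiding path in $\LL\sem\{0\}$ from the negative to the positive real axis. The letters $c,C$ denote positive absolute constants, which may change from line to line. The symbols $\lesssim$ and $\asymp$ hide such constants.

In $\omega_0$ the sites are independently open with probability $1/2$. Each site flips at the points of its own Poisson process of rate $1/2$ on $\R$, which is the same as resampling at rate one. Trajectories are right-continuous. Let $\F_r$ be generated by the entire trajectories of the sites in $B_r$. If an event $A$ does not depend on the state of $x$, then for every interval $J$,
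\begin{equation}\label{flips}
\EE\,\#\{v\in J: x\text{ flips at time }v,\ \omega_v\in A\}=|J|\,\PP[A]/2.
\end{equation}

Let $f_n$ be the indicator of $\{0\lra S_n\}$, and let $\Ex=\{t:f_n(\omega_t)=1\text{ for all }n\}$. Almost surely,
\begin{equation}\label{closed}
\Ex=\bigcap_n\lin{\{t:f_n(\omega_t)=1\}}.
\end{equation}
Indeed, a point of the right side outside $\Ex$ is a flip time of some $x$ at which $\LL\sem\{x\}$ contains an infinite open cluster. By (\ref{flips}) there is a.s.\ no such time.

Let $T_u$ be the semigroup of the process. For a function $g$ of finitely many sites, with Fourier--Walsh coefficients $\widehat g(W)$, put
$$Q_u(g)=\EE[g(\omega_0)g(\omega_u)]=\sum_{W\subset\LL}\widehat g(W)^2e^{-u|W|}.$$
We identify events with their indicators. Then $\sqrt{Q_u}$ is a norm that decreases in $u$. It is not increased by $T_t$, or by averaging over a set of sites. If $|g|\le h$, then $Q_u(g)\le Q_u(h)$. If $g,h$ depend on disjoint sets of sites, then $Q_u(gh)=Q_u(g)Q_u(h)$.

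\subsection{Arm events}
We use the RSW, Harris and BK inequalities freely. See \cite{Nolin} for these and for the facts in this paragraph. Let $\alpha(n)=\EE f_n$ and $\alpha(m,n)=\PP[S_m\lra S_n]$. Let $\alpha_4(m,n)$ be the probability of four alternating arms in $\TT$ between radii $m$ and $n$. An arm event whose inner radius exceeds its outer radius is the sure event. Let $\alpha_4(n)\asymp\alpha_4(1,n)$ be the four-arm probability from a site to distance $n$, defined as in \cite{GPS18}, with $\alpha_4(1)=1$. We have $\alpha(n)\asymp\alpha(1,n)$ and $\alpha(l,n)\asymp\alpha(l,m)\alpha(m,n)$ for $l\le m\le n$, and likewise for $\alpha_4$. The exponent of $\alpha$ is $5/48$ in the plane and $1/3$ in the half-plane, and that of $\alpha_4$ is $5/4$ (\cite{LSW,SW}). Hence, for $1\le m\le n$,
\begin{equation}\label{arms}
(m/n)^{2/5}\lesssim\alpha(m,n)\lesssim(m/n)^{1/10},\qquad (m/n)^{4/3}\lesssim\alpha_4(m,n)\lesssim(m/n)^{9/8}.
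\end{equation}
The probability of one open and one closed arm in a half-plane between radii $m$ and $n$ is $\asymp m/n$.

The time scale of a length, and the length scale of a time $u\in(0,1]$, are
$$\tau(n)=\min_{1\le m\le n}\frac1{m^2\alpha_4(m)}\asymp\frac1{n^2\alpha_4(n)},\qquad L(u)=\min\{n\ge1:\tau(n)\le u\}.$$
By (\ref{arms}), for $m\le n$,
\begin{equation}\label{tau}
\Big(\frac mn\Big)^{7/8}\lesssim\frac{\tau(n)}{\tau(m)}\lesssim\Big(\frac mn\Big)^{2/3},\qquad \tau(L(u))\asymp u,\qquad u^{-8/7}\lesssim L(u)\lesssim u^{-3/2}.
\end{equation}

\begin{Proposition}[{\cite[Section 1.2]{TV}}]\label{TVprop}
Let $A$ be an arm event of a fixed type, in the plane or a half-plane, between radii $m$ and $n$. If $u\in(0,1]$ and $L(u)\le m\le n$, then $Q_u(A)\lesssim\PP[A]^2$.
\end{Proposition}

The statement in \cite{TV} uses square annuli and the resampling probability $1-e^{-u}$. This affects only the constants, since we may shrink an annulus by a bounded factor. Splitting an annulus at radius $\ell=m\vee L(u)$, we get
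\begin{equation}\label{Qone}
Q_u(S_m\lra S_n)\lesssim\alpha(m,n)^2/\alpha(m,\ell),\qquad 1\le m\le n.
\end{equation}

\subsection{Pivotal balls}
A set $D$ of sites is \emph{pivotal} for $f_n$ if changing the states in $D$ can change $f_n$. For $x\in B_n\sem\{0\}$ and $0\le\ell\le|x|/20$, let $D(x,\ell)=\{y\in\LL:|y-x|\le\ell\}$. Let $\Lambda(x,\ell,n)$ be the event that $D(x,\ell)$ is pivotal for $f_n$ after some modification of the states in $B_{|x|/2}$. This event does not depend on the sites in $B_{|x|/2}\cup D(x,\ell)$.

\begin{Lemma}\label{piv}
(i) For $1\le m\le n$,
$$\sum_{m/2<|x|\le m}\PP[\Lambda(x,0,n)]\lesssim\alpha(m,n)/\tau(m).$$
(ii) Let $\ell\ge L(u)$ and $40\ell\le m\le2n$. If $X\subset B_n\cap B_m\sem B_{m/2}$ is $\ell$-separated, then
$$\sum_{x\in X}Q_u(\Lambda(x,\ell,n))\lesssim\alpha(m,n)^2(\ell/m)^{1/4}.$$
\end{Lemma}
\begin{proof}
Write $D=D(x,\ell)$ and $\rho(x)=(\ell+1)\vee(\dist(x,\TT\sem B_n)\wedge|x|/4)$. Suppose $D$ is pivotal. Then an open path in $B_n$ joins $0$ to a neighbor of $D$. If $D$ misses $S_n$, another one joins a neighbor of $D$ to $S_n$, and the two paths are not connected off $D$. When $D$ is made closed, there is a closed circuit in $B_n$. It meets $D$ and leaves $D(x,|x|/4)$. Also, $B_n$ lies in a lattice half-plane whose boundary is within $\dist(x,\TT\sem B_n)$ of $x$. So, with radii adjusted by bounded factors, $\Lambda(x,\ell,n)$ implies three events on disjoint sets of sites:
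\begin{itemize}
\item four alternating arms around $x$ between radii $\ell+1$ and $\rho(x)$;
\item an open and a closed half-plane arm between radii $\rho(x)$ and $|x|/4$;
\item $S_{2|x|}\lra S_n$.
\end{itemize}

For (i), there are $\lesssim mb$ sites in the sum with $b\le\rho(x)<2b$. Summing over dyadic $b\lesssim m$ and using (\ref{tau}), we get the bound
$$\alpha(m,n)\sum_b mb\cdot\alpha_4(b)\frac bm\lesssim\frac{\alpha(m,n)}{\tau(m)}.$$
For (ii), there are $\lesssim mb/\ell^2$ such points in $X$, and $\ell\lesssim b\lesssim m$. Applying Proposition \ref{TVprop} to each of the three events gives the bound
$$\alpha(m,n)^2\sum_b\frac{mb}{\ell^2}\Big(\frac\ell b\Big)^{9/4}\Big(\frac bm\Big)^2\lesssim\alpha(m,n)^2\Big(\frac\ell m\Big)^{1/4}.$$
\end{proof}

If $x\ne0$ is pivotal for $f_n$, then the independent events $\{0\lra S_{|x|/2}\}$ and $\Lambda(x,0,n)$ occur. Summing (i) over dyadic shells gives
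\begin{equation}\label{infl}
\sum_{x\in B_m}\PP[x\text{ is pivotal for }f_n]\lesssim\alpha(n)/\tau(m),\qquad m\le n.
\end{equation}
By (\ref{flips}), for every interval $J$,
\begin{equation}\label{change}
\PP[t\mapsto f_n(\omega_t)\text{ is not constant on }J]\lesssim\alpha(n)|J|/\tau(n).
\end{equation}

\subsection{Incipient infinite cluster and local time}
Call an increasing event $A\subset\{0,1\}^{B_m}$ \emph{radial} if $\PP[A]>0$ and the following holds for every circuit $\gamma\subset B_m$: on the event that $\gamma$ is open, $A$ is the intersection of $\{0\lra\gamma\}$ with an event that does not depend on the sites inside $\gamma$. The next lemma is a form of Kesten's theorem \cite{Kes}. Its proof is a known coupling (cf.\ \cite{GPS13,Camia}), which we will need again in Section \ref{S6}.

\begin{Lemma}\label{IIC}
The weak limit $\nu$ of $\PP[\,\cdot\,|\,0\lra S_n]$ as $n\to\infty$ exists. If $A\subset\{0,1\}^{B_m}$ is radial and $1\le r<m$, then the restrictions of $\PP[\,\cdot\,|A]$ and $\nu$ to $B_r$ have total variation distance $\lesssim(r/m)^c$.
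\end{Lemma}
\begin{proof}
Sample $\omega\sim\PP$ and $\omega'\sim\PP[\,\cdot\,|A]$ one site at a time. Since $A$ is increasing, the next site is open in $\omega'$ with conditional probability at least $1/2$. So we may keep $\omega\le\omega'$. Choose the order by exploring $\omega$ inward from $S_m$, so as to find its outermost open circuit $\Gamma$ in $B_m\sem B_r$ without revealing any site inside $\Gamma$. By RSW, $\Gamma$ exists with probability $1-O((r/m)^c)$.

On $\{\Gamma=\gamma\}$, the circuit is also open in $\omega'$, so the conditional law of $\omega'$ inside it is $\PP[\,\cdot\,|\,0\lra\gamma]$. Thus the law of $\omega'$ on $B_r$ is at least the measure $\sum_\gamma\PP[\Gamma=\gamma]\,\PP[\,\cdot\,|\,0\lra\gamma]$. This measure does not depend on $A$ and has mass $1-O((r/m)^c)$. For $n>m$, conditioning on the sites outside $B_m$ shows that $\PP[\,\cdot\,|\,0\lra S_n]$ is, on $B_m$, a mixture of laws of the form $\PP[\,\cdot\,|A]$. Both claims follow.
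\end{proof}

Let $M_r$ be the density of $\nu$ with respect to $\PP$ on $B_r$. Equivalently, $M_r=\lim_n\EE[f_n\,|\,\omega|_{B_r}]/\alpha(n)$. Then
\begin{equation}\label{M}
\PP[0\lra S_{2r}\,|\,\omega|_{B_r}]\lesssim\alpha(r)M_r\lesssim f_r.
\end{equation}
The upper bound is quasi-multiplicativity. For the lower bound, apply Harris' inequality outside $B_r$ to $\{0\lra S_{2r}\}$, to $\{S_{r+1}\lra S_n\}$, and to the existence of an open circuit in $B_{2r}\sem B_r$.

Following \cite{HPS}, put $\mu_r(J)=\int_JM_r(\omega_t)dt$. This is an $(\F_r)$-martingale with mean $|J|$. By (\ref{Qone}), $Q_u(M_r)\lesssim1/\alpha(L(u))$. For $u\le|J|\le1$ this is $\lesssim(|J|/u)^{3/5}/\alpha(L(|J|))$. Hence
\begin{equation}\label{second}
\EE[\mu_r(J)^2]\lesssim|J|^2/\alpha(L(|J|))\lesssim|J|^{7/5}.
\end{equation}
So $\mu_r(J)$ converges a.s.\ and in $L^2$. By Kolmogorov's criterion, the limits define an atomless locally finite measure $\mu$, the \emph{local time}. It satisfies $\EE[\mu(J)|\F_r]=\mu_r(J)$. By (\ref{closed}) and (\ref{M}), $\supp\mu\subset\Ex$. The second moment method and (\ref{change}) give the known estimate
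\begin{equation}\label{pasymp}
p(\eps)\asymp\alpha(L(\eps)),\qquad 0<\eps\le1.
\end{equation}

\section{One-point Estimate}\label{S3}
In this section and the next, $\eps\in[0,1]$, and $\Theta\subset[0,\eps]$ is a set of $N\ge1$ times. Define
\begin{equation}\label{U}
U_s=\{f_n(\omega_{s+t})=1\text{ for some }t\in\Theta\},\qquad U=U_0.
\end{equation}
Note that $\PP[U]\ge\alpha(n)$. We first show that the sites near the origin affect $U$ almost only through $M_r$.

\begin{Theorem}\label{one}
For $1\le r<m<n$,
$$\EE\Big|\frac{\PP[U|\F_r]}{\PP[U]}-M_r(\omega_0)\Big|\lesssim(r/m)^c+N\eps m^3.$$
\end{Theorem}
\begin{proof}
The left side is twice the total variation distance on $\F_r$ between $\PP[\,\cdot\,|U]$ and $M_r(\omega_0)\cdot\PP$. Let $Z$ be the event that no site of $B_m$ flips during $[0,\eps]$. By independence,
$$\PP[U\sem Z]\le\PP[Z^c]\,N\alpha(m+1,n)\lesssim N\eps m^3\,\PP[U].$$
So we may replace $\PP[\,\cdot\,|U]$ by $\PP[\,\cdot\,|U\cap Z]$.

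Given $Z$ and the trajectories outside $B_m$, the configuration $\omega_0|_{B_m}$ is uniform, and $U$ is either empty or a radial event for it. By Lemma \ref{IIC}, the law of $\omega_0|_{B_r}$ given $U\cap Z$ is within $C(r/m)^c$ of $\nu$. Given $U\cap Z$, the flip processes in $B_r$ are independent of $\omega_0|_{B_r}$, and are conditioned only to have no point in $[0,\eps]$. That conditioning changes their law by $O(\eps r^2)$.
\end{proof}

\section{Two-point Estimate}\label{S4}
We now show that the part of $\ind_{U_t}$ that is not determined by $\F_r$ decorrelates in time. Put $\Delta_t=\ind_{U_t}-\PP[U_t|\F_r]$.

\begin{Theorem}\label{two}
Let $1\le m\le r<n$, $0<u\le\tau(m)$ and $s-t\ge\eps+u$. Then
$$\big|\EE[\Delta_t\Delta_s|\F_m]\big|\lesssim N^2\alpha(m,n)^2\Big(\frac mr\Big)^{1/10}\Big(\frac{\tau(m)}u\Big)^{3/4}.$$
\end{Theorem}

\begin{Remark}
The proof bounds the Fourier weight that meets a ball by a two-time pivotal probability. This idea is from \cite{GPS10}. The conditioning on $\F_m$ is needed in Section \ref{S5}.
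\end{Remark}

\begin{proof}[Proof of Theorem \ref{two}]
Condition on $\F_m$. The sites outside $B_m$ still form a stationary reversible Markov process. Regard $g=\PP[U_t|\F_m,\omega_{t+\eps}]$ and $h=\PP[U_s|\F_m,\omega_s]$ as functions of a configuration outside $B_m$. Let $\Pi$ be the identity minus the average over the sites outside $B_r$. By the Markov property and Cauchy--Schwarz,
$$\big|\EE[\Delta_t\Delta_s|\F_m]\big|=|\langle\Pi g,T_{s-t-\eps}\Pi h\rangle|\le\sqrt{Q_u(\Pi g)Q_u(\Pi h)}.$$
We bound $Q_u(\Pi h)$. By reversibility the same argument applies to $g$.

Let $\ell=m\vee L(u)$. Since $0\le h\le\sum_{v\in\Theta}T_v\ind_{\{S_{m+1}\lra S_n\}}$, (\ref{Qone}) gives
\begin{equation}\label{crude}
Q_u(\Pi h)\le Q_u(h)\lesssim N^2\alpha(m,n)^2/\alpha(m,\ell).
\end{equation}
Suppose now that $r\ge20\ell$. Let $X$ be a maximal $\ell$-separated subset of $B_n\sem B_r$. The balls $D(x,\ell)$, $x\in X$, cover $B_n\sem B_r$ and miss $B_m$. Let $E_x$ denote the average over the states in $D(x,\ell)$. Then
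$$Q_u(\Pi h)=\sum_{W\not\subset B_r}\widehat h(W)^2e^{-u|W|}\le\sum_{x\in X}Q_u(h-E_xh).$$
If $D(x,\ell)$ is pivotal for $f_n$ at none of the times in $s+\Theta$, then the trajectories in this ball do not affect $U_s$. Therefore
$$|h-E_xh|\le\sum_{v\in\Theta}T_v\ind_{A_x},\qquad A_x:=\{S_{m+1}\lra S_{|x|/2}\}\cap\Lambda(x,\ell,n).$$
The two events in $A_x$ depend on disjoint sets of sites. So (\ref{Qone}) gives
$$Q_u(h-E_xh)\le N^2Q_u(A_x)\lesssim N^2\,\frac{\alpha(m,|x|)^2}{\alpha(m,\ell)}\,Q_u(\Lambda(x,\ell,n)).$$
Summing over the shells $2^{j-1}r<|x|\le2^jr$ with Lemma \ref{piv} (ii), we improve (\ref{crude}) by a factor $(\ell/r)^{1/4}$. Thus, for every $r\ge m$,
$$Q_u(\Pi h)\lesssim N^2\,\frac{\alpha(m,n)^2}{\alpha(m,\ell)}\Big(\frac\ell r\Big)^{1/10}\lesssim N^2\alpha(m,n)^2\Big(\frac mr\Big)^{1/10}\Big(\frac\ell m\Big)^{1/2}.$$
Finally, $\ell/m\lesssim(\tau(m)/u)^{3/2}$ by (\ref{tau}).
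\end{proof}

The first consequence solves problem (1).

\begin{Corollary}\label{barmu}
For every bounded interval $J$, $\lin\mu_n(J):=\alpha(n)^{-1}\int_Jf_n(\omega_t)dt$ converges to $\mu(J)$ in $L^2$. Moreover, if $1\le m\le r$ and $|J|\le\tau(m)$, then
\begin{equation}\label{condvar}
\EE[(\mu(J)-\mu_r(J))^2|\F_m]\lesssim(m/r)^{1/10}\,\tau(m)^2/\alpha(m)^2.
\end{equation}
\end{Corollary}
\begin{proof}
Take $\eps=0$ and $\Theta=\{0\}$ in Theorem \ref{two}, and integrate over $J^2$. This gives (\ref{condvar}) with $\lin\mu_n(J)-\EE[\lin\mu_n(J)|\F_r]$ in place of $\mu(J)-\mu_r(J)$. Since $B_r$ has finitely many configurations, $\EE[\lin\mu_n(J)|\F_r]\to\mu_r(J)$ uniformly as $n\to\infty$. With $m=1$ and $|J|\le1$ we get
$$\limsup_{n\to\infty}\|\lin\mu_n(J)-\mu_r(J)\|_2^2\lesssim r^{-1/10}.$$
Letting $r\to\infty$ proves the convergence. Letting $n\to\infty$ for general $m$ then proves (\ref{condvar}).
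\end{proof}

\begin{Corollary}\label{finite}
Suppose $\eps>0$, $L(\eps)\le n\le\eps^{-2}$ and $N\le\eps^{-1/200}$. For every interval $J$ with $|J|\le1$,
$$\EE\Big|\frac1{\PP[U]}\int_J\ind_{U_t}dt-\mu(J)\Big|\lesssim\eps^c.$$
\end{Corollary}
\begin{proof}
We may assume that $\eps$ is small. Call the normalized integral $Y$, and let $r=\lceil\eps^{-1/8}\rceil$. For $|s-t|\le2\eps$ use $|\EE[\Delta_t\Delta_s]|\le\PP[U]$. For the other pairs use Theorem \ref{two} with $m=1$ and $u=|s-t|/2$. This gives
$$\|Y-\EE[Y|\F_r]\|_2^2\lesssim\eps/\alpha(n)+N^2r^{-1/10}\lesssim\eps^{1/5}+\eps^{1/400}.$$
Theorem \ref{one} with $m=\lceil\eps^{-1/4}\rceil$ gives $\|\EE[Y|\F_r]-\mu_r(J)\|_1\lesssim\eps^c$. By (\ref{condvar}), $\|\mu_r(J)-\mu(J)\|_2\lesssim\eps^c$.
\end{proof}

\section{Local Time of a Visited Interval}\label{S5}
Fix $\eps\in(0,1]$ and $I=[0,\eps]$. For $k\ge0$ put
$$n_k=2^kL(\eps),\quad\tau_k=\tau(n_k),\quad a_k=\alpha(n_k),\quad\G_k=\F_{n_k}.$$
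Let $H_k$ be the event that $f_{n_k}(\omega_t)=1$ for some $t\in I$. Then $\tau_0\asymp\eps$, and $\PP[H_0]\lesssim a_0$ by (\ref{change}). The central estimate of the paper is the following. Its constants do not depend on $\eps$.

\begin{Theorem}\label{visit}
There is a constant $c_*>0$ such that for all $K\ge1$,
$$\PP\big[H_K\cap\{\mu(I)\le c_*2^{-K}\eps/a_0\}\big]\lesssim e^{-c\sqrt K}a_0.$$
\end{Theorem}

\begin{Remark}
A connection to $S_{n_k}$ may contribute little to $\mu_{n_k}$ for two reasons: it may be hard to extend, or it may last a very short time. The first defect is local and unlikely. The second is not local, since one pivotal flip can shorten the connection at many scales. But then the time is pinned near that flip, and the cost of the arm across those scales is no longer offset by a choice among many times. Lemma \ref{good} makes this precise. It plays the role of a separation lemma.
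\end{Remark}

Let $\delta\in(0,1)$ be a constant, to be fixed below. For $k\ge1$, split a configuration on $B_{n_{k+1}}$ as $(\xi,\omega',\omega'')$, according to the regions $|x|<n_{k-1}$, $n_{k-1}\le|x|\le n_k$ and $|x|>n_k$. For $\delta'>0$, let $\mathcal T_k$ be the set of $(\omega',\omega'')$ for which there exists $\xi$ with
$$f_{n_{k+1}}(\xi,\omega',\omega'')=1\quad\text{and}\quad\PP[f_{n_{k+1}}(\xi,\omega',\cdot)=1]<\delta'.$$
Suppose $\omega'$ has $\chi$ open clusters that cross its annulus. The function $f_{n_{k+1}}(\xi,\omega',\cdot)$ depends on $\xi$ only through the connections in $B_{n_k}$ among these clusters and the origin. So at most $(\chi+1)^{\chi+1}$ functions arise as $\xi$ varies. By RSW and BK, $\PP[\chi>j]\le(1-c)^j$. Hence
$$\PP[\mathcal T_k]\le(1-c)^j+(j+1)^{j+1}\delta'\quad\text{for every }j.$$
Choose $\delta'$, depending only on $\delta$, so that $\PP[\mathcal T_k]\le\delta$. By (\ref{M}) there is an absolute constant $c_1>0$ such that
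\begin{equation}\label{thick}
M_{n_k}\ge c_1\delta'/a_k\quad\text{on }\{f_{n_{k+1}}=1\}\sem\mathcal T_k.
\end{equation}

Put $w_k=c_1\delta\delta'\tau_k/(4a_k)$. Call a scale $k\ge1$ \emph{good} if some interval $J\subset I$ with $|J|\le\tau_k$ satisfies $\mu_{n_k}(J)>w_k$. Such a $J$ may be taken to have rational endpoints. This event belongs to $\G_k$ and is contained in $H_0$. Let $R_k$ be the number of good scales in $\{1,\dots,k\}$.

\begin{Lemma}\label{good}
If $\delta$ is a small enough absolute constant, then $\EE[\delta^{R_k};H_{k+1}]\lesssim2^{-k/20}a_0$ for all $k\ge1$.
\end{Lemma}
\begin{proof}
Until $\delta$ is fixed, the implicit constants do not depend on it. For $s\in\R$ define
$$Y_k(s)=\delta^{R_k}\,\ind\{f_{n_{k+1}}(\omega_t)=1\text{ for some }t\in I\cap[s,s+\delta\tau_k]\},$$
$$y_k=\frac1{\delta\tau_k}\int_\R\EE[Y_k(s)]\,ds.$$
The variable $Y_k(s)$ is $\G_{k+1}$-measurable and nonincreasing in $k$. It vanishes unless $s\in[-\delta\tau_k,\eps]$. On $H_{k+1}$ the indicator equals one for a set of $s$ of measure at least $\delta\tau_k$. So $\EE[\delta^{R_k};H_{k+1}]\le y_k$, and it suffices to bound $y_k$.

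Let $k\ge4$ and $J_s=[s,s+2\delta\tau_k]$. If $Y_k(s)>0$, then at least one of the following occurs:
\begin{enumerate}
\item[(a)] $k$ is good;
\item[(b)] $\lambda\{v\in J_s:\omega_v\in\mathcal T_k\}\ge\delta\tau_k/2$;
\item[(c)] $\eps\in J_s$;
\item[(d)] some site $x$ flips at a time in $J_s$ at which it is pivotal for $f_{n_{k+1}}$.
\end{enumerate}
Indeed, let $t$ be as in the definition of $Y_k(s)$, and suppose that (b), (c) and (d) fail. Then $J=[t,t+\delta\tau_k]$ lies in $I\cap J_s$, and $f_{n_{k+1}}(\omega_v)=1$ for all $v\in J$. By (\ref{thick}), $\mu_{n_k}(J)\ge2w_k$, so (a) holds. We now bound the contribution of each case to $y_k$.

In case (a), $Y_k(s)\le\delta Y_{k-3}(s)$. Event (b) has probability at most $4\delta$ by Markov's inequality. It is independent of $\G_{k-2}$, and hence of $Y_{k-3}(s)$. Since $\tau_{k-3}\asymp\tau_k$, these two cases contribute $\lesssim\delta y_{k-3}$.

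Case (c) confines $s$ to a set of measure $2\delta\tau_k$. By (\ref{change}), $\EE[Y_k(s)]\lesssim a_k$. So this case contributes $\lesssim a_k$.

By (\ref{flips}) and (\ref{infl}), case (d) with $x\in B_{n_4}$ has probability $\lesssim\delta\tau_ka_k/\tau_0$. Since $s$ ranges over a set of measure $\lesssim\tau_0$, this also contributes $\lesssim a_k$.

There remains case (d) with $n_{i-1}<|x|\le n_i$, where $5\le i\le k+1$. Then some site $x$ of this shell flips at a time in $J_s$ at which $\Lambda(x,0,n_{k+1})$ holds. The latter event is independent of $\G_{i-2}$, and hence of $Y_{i-3}(s)$. By (\ref{flips}) and Lemma \ref{piv} (i), its probability is $\lesssim\delta\tau_k\alpha(n_i,n_{k+1})/\tau_i$. As $Y_k(s)\le Y_{i-3}(s)$, the contribution is
$$\lesssim\frac{\delta\tau_k}{\tau_i}\,\alpha(n_i,n_{k+1})\cdot\frac{\tau_{i-3}}{\tau_k}\,y_{i-3}\lesssim\delta\,2^{-(k-i)/10}y_{i-3}.$$

Adding these bounds and using $a_k\lesssim2^{-k/10}a_0$, we obtain
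$$y_k\le C2^{-k/10}a_0+C\delta\sum_{j=1}^{k-2}2^{-(k-j)/10}y_j,\qquad k\ge4,$$
with $C$ independent of $\delta$. Fix $\delta$ so that $C\delta\sum_{i\ge1}2^{-i/20}\le1/2$. For $k\le3$ we have $y_k\lesssim\PP[H_0]/\delta\lesssim a_0$. Induction on $k$ now gives $y_k\lesssim2^{-k/20}a_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{visit}]
We may assume that $K$ is large. By Lemma \ref{good} and Markov's inequality, there is a constant $\theta>0$ such that
\begin{equation}\label{few}
\PP[H_K,\ R_{K-1}\le\theta K]\lesssim2^{-K/40}a_0.
\end{equation}
Let $q=\lceil\sqrt K\rceil$. Let $\sigma_1$ be the first good scale, and let $\sigma_{i+1}$ be the first good scale that is at least $\sigma_i+q$. These are $(\G_k)$-stopping times, and $\PP[\sigma_1<\infty]\le\PP[H_0]\lesssim a_0$.

On $\{\sigma_i=k\}$, let $J_i$ be the first rational interval, in a fixed enumeration, which shows that $k$ is good. Say that trial $i$ \emph{succeeds} if $\mu_{n_{k+q}}(J_i)>w_k/2$. The outcome is known by scale $\sigma_{i+1}$. Since $J_i$ is $\G_k$-measurable and takes countably many values, (\ref{condvar}) applies to it with $m=n_k$. Given $\G_k$, the variable $\mu_{n_{k+q}}(J_i)$ has mean greater than $w_k$. Its variance is at most that of $\mu(J_i)$, which is $\lesssim w_k^2$ by (\ref{condvar}) with $r=m$. By the one-sided Chebyshev inequality, the trial succeeds with conditional probability at least a constant $c_0>0$. By (\ref{condvar}) with $r=n_{k+q}$, we also have on $\{\sigma_i=k\}$
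$$\PP[\text{trial }i\text{ succeeds},\ \mu(J_i)\le w_k/4\,|\,\G_k]\lesssim2^{-q/10}.$$

By (\ref{tau}) we may choose $c_*$ so that $w_k/4\ge c_*2^{-K}\eps/a_0$ for all $k\le K$. Let $i_0=\lfloor\theta K/q\rfloor$. If $R_{K-1}>\theta K$, then $\sigma_{i_0}<K$. If in addition $\mu(I)\le c_*2^{-K}\eps/a_0$, then either the first $i_0$ trials all fail, or one of them succeeds while $\mu(J_i)\le w_{\sigma_i}/4$. The probability of this is
$$\lesssim\big((1-c_0)^{i_0}+i_02^{-q/10}\big)a_0\lesssim e^{-c\sqrt K}a_0.$$
Together with (\ref{few}), this proves the theorem.
\end{proof}

\begin{Corollary}\label{approx}
Let $U$ be given by (\ref{U}) with $n=n_K$, $N=8^K$ and $\Theta=\{j\eps/N:0\le j<N\}$. Then
$$\PP[\{\Ex\cap I\ne\emptyset\}\,\triangle\,U]\lesssim e^{-c\sqrt K}a_0.$$
\end{Corollary}
\begin{proof}
Let $V=\{\mu(I)>c_*2^{-K}\eps/a_0\}$. We have $V\subset\{\Ex\cap I\ne\emptyset\}\subset H_K$ and $U\subset H_K$. So the symmetric difference lies in $(H_K\sem V)\cup(V\sem U)$. Theorem \ref{visit} bounds the first event.

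Every $t\in I$ is within $\eps/N$ of $\Theta$. Since $U\in\G_K$, (\ref{M}) and (\ref{change}) give
$$\EE[\mu(I);U^c]=\EE[\mu_{n_K}(I);U^c]\lesssim\frac1{a_K}\int_I\PP[f_{n_K}(\omega_t)=1,\,U^c]\,dt\lesssim\frac{\eps^2}{N\tau_K}\lesssim4^{-K}\eps.$$
By Markov's inequality, $\PP[V\sem U]\lesssim2^{-K}a_0$.
\end{proof}

\section{One-point Green's Function}\label{S6}
This section sharpens (\ref{pasymp}) to an asymptotic formula.

\begin{Theorem}[One-point Green's function]\label{Green}
There is $C_\LL\in(0,\infty)$ such that $p(\eps)\sim C_\LL\,\alpha(L(\eps))$ as $\eps\to0^+$. Moreover, for every $r\ge1$ and $t\in\R$,
$$\frac{\PP[\Ex\cap[t,t+\eps]\ne\emptyset\,|\,\F_r]}{\alpha(L(\eps))}\to C_\LL M_r(\omega_t)\quad\text{in }L^1.$$
\end{Theorem}

We use three results of Garban, Pete and Schramm. First, $\alpha_4(n)$ is regularly varying with index $-5/4$ (\cite[Section 4]{GPS13}). So $\eps L^2\alpha_4(L)\to1$ for $L=L(\eps)$. Second, dynamical percolation on $L^{-1}\TT$ with resampling rate $1/(L^2\alpha_4(L))$ converges in law as a c\`adl\`ag process in the quad-crossing space (\cite{GPS18}). The limit is stationary, so it has no fixed time of discontinuity. Third, crossings of a fixed polygonal annulus or quadrilateral are a.s.\ continuous in that space under the static limit law (\cite[Section 2]{GPS13}). These results give the following statement.

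\begin{Proposition}\label{SL}
Fix $0<b<b'$ and $t_1,\dots,t_N\ge0$, and let $L=L(\eps)$. The joint law of the events $\{S_{bL}\lra S_{b'L}\text{ in }\omega_{t_j\eps}\}$, $1\le j\le N$, converges as $\eps\to0^+$.
\end{Proposition}

\begin{Lemma}\label{ratio}
(i) For fixed $K$, and $U$ as in Corollary \ref{approx}, $\PP[U]/a_K$ converges as $\eps\to0^+$. (ii) The function $\alpha$ is regularly varying.
\end{Lemma}
\begin{proof}
(i) Fix $\beta\in(0,1/10)$ and take $\eps$ small. Put $L=L(\eps)$, $\ell=\lfloor\beta^2L\rfloor$, $m=\lfloor\beta L\rfloor$ and $n=n_K$. For a source $\Sigma$ equal to $\{0\}$ or $S_\ell$, let $g^\Sigma$ be the indicator of $\{\Sigma\lra S_n\}$. Let $U^\Sigma$ be the event that $g^\Sigma(\omega_t)=1$ for some $t\in\Theta$. We compare the two ratios $\PP[U^\Sigma]/\EE g^\Sigma$.

For both sources,
\begin{equation}\label{infl2}
\sum_{x\in B_m}\PP[x\text{ is pivotal for }g^\Sigma]\lesssim\EE g^\Sigma/\tau(m).
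\end{equation}
For $\Sigma=\{0\}$ this is (\ref{infl}). For $\Sigma=S_\ell$, the function $g^\Sigma$ is $f_n$ with $B_{\ell-1}$ declared open. So Lemma \ref{piv} (i) handles the sites with $|x|>4\ell$ as before. For $\ell\le|x|\le4\ell$, let $\rho$ be the distance from $x$ to $B_{\ell-1}\cup(\TT\sem\LL)$, and let $\rho'$ be one plus its distance to the nearest corner of $B_\ell$. As in Lemma \ref{piv}, pivotality forces four arms up to scale $\rho$, two half-plane arms from scale $\rho$ to scale $\rho'$, and $S_{8\ell}\lra S_n$. There are $\lesssim bb'$ sites with $\rho\asymp b$ and $\rho'\asymp b'$. Summing over dyadic $b\lesssim b'\lesssim\ell$, these sites contribute
$$\lesssim\alpha(\ell,n)\sum_{b,b'}b^2\alpha_4(b)\lesssim\alpha(\ell,n)/\tau(\ell).$$
This proves (\ref{infl2}).

Let $\til\omega_t$ agree with $\omega_0$ in $B_m$ and with $\omega_t$ elsewhere, and define $\til U^\Sigma$ using $\til\omega$. Apply (\ref{flips}) and (\ref{infl2}) to the dynamics in $B_m$, with the other sites held at their states in $\omega_t$. For $t\in\Theta$ this gives
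$$\PP[g^\Sigma(\omega_t)\ne g^\Sigma(\til\omega_t)]\lesssim\EE g^\Sigma\,\eps/\tau(m)\lesssim\beta^{2/3}\,\EE g^\Sigma.$$
So replacing $U^\Sigma$ by $\til U^\Sigma$ changes the ratio by $O(N\beta^{2/3})$. Since $0\in\Theta$,
\begin{equation}\label{cond}
\EE g^\Sigma/\PP[\til U^\Sigma]=\PP[g^\Sigma(\omega_0)=1\,|\,\til U^\Sigma]\in[1/N,1].
\end{equation}

The event $\til U^\Sigma$ is increasing in $\omega_0|_{B_m}$. Use the coupling of Lemma \ref{IIC}, but explore outward from $B_\ell$, up to the innermost open circuit $\Gamma\subset B_m\sem B_\ell$ of the unconditioned configuration. It exists with probability $1-O(\beta^c)$. On $\{\Gamma=\gamma\}$, the variables outside $\gamma$ are conditioned only on the event that $\gamma\lra S_n$ in $\til\omega_t$ for some $t\in\Theta$. Moreover, $g^\Sigma(\omega_0)=1$ exactly when $\gamma\lra S_n$ in $\omega_0$. Neither this description nor the law of $\Gamma$ involves $\Sigma$. So the two values of (\ref{cond}) differ by $O(\beta^c)$, and
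$$\Big|\frac{\PP[U]}{\alpha(n)}-\frac{\PP[U^{S_\ell}]}{\alpha(\ell,n)}\Big|\lesssim N^2\beta^c.$$
The second ratio converges as $\eps\to0^+$ by Proposition \ref{SL} and RSW. Letting $\beta\to0$ proves (i).

(ii) Fix $b>1$, and let $\ell=\lfloor\beta^2n\rfloor$ and $m=\lfloor\beta n\rfloor$. Apply the same coupling to $\PP[\Sigma\lra S_{bn}\,|\,\Sigma\lra S_n]$. It gives
$$\alpha(bn)/\alpha(n)=\alpha(\ell,bn)/\alpha(\ell,n)+O(\beta^c).$$
Static crossing probabilities converge, so $\alpha(bn)/\alpha(n)$ has a limit as $n\to\infty$. The limit is positive by (\ref{arms}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Green}]
For fixed $K$, $\PP[U]/a_0$ converges by Lemma \ref{ratio}. By Corollary \ref{approx}, it differs from $p(\eps)/a_0$ by $O(e^{-c\sqrt K})$, uniformly in $\eps$. Hence $p(\eps)/a_0$ converges, and the limit is positive by (\ref{pasymp}). For the conditional statement, take $t=0$ by stationarity. Replace the hitting event by $U$ and apply Theorem \ref{one}. Then let $\eps\to0^+$, $m\to\infty$ and $K\to\infty$, in this order.
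\end{proof}

Du, Gao, Li and Zhuang \cite{DGLZ} proved that the alternating four-arm probability is asymptotic to a constant times $n^{-5/4}$, and that the half-plane one-arm probability is asymptotic to a constant times $n^{-1/3}$. They use Euclidean discs and a fixed inner radius. A change of these conventions multiplies the probabilities by a factor with a positive limit. This follows from the coupling property in \cite{GPS13} for four arms, and from the two couplings above for one arm. In particular, $L(\eps)\sim C\eps^{-4/3}$. With Lemma \ref{ratio} (ii), Theorem \ref{Green} therefore gives the following.

\begin{Corollary}\label{power}
As $\eps\to0^+$, $p(\eps)\sim C\alpha(\eps^{-4/3})$ for some $C\in(0,\infty)$. In the half-plane, $p(\eps)\sim C'\eps^{4/9}$ for some $C'\in(0,\infty)$.
\end{Corollary}

\section{Minkowski Content Measure}\label{S7}
For $F\subset\R$, let $F^{(r)}=\{t:\dist(t,F)\le r\}$. For compact $F\subset\Ex$, let $\partial_\Ex F=F\cap\lin{\Ex\sem F}$. We use the definition of \cite[Section 6.1]{Zhan}, with a general normalization $\psi$. A locally finite measure $\mu'$ on $\Ex$ is the \emph{Minkowski content measure on $\Ex$ with normalization $\psi$} if
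$$\lim_{r\to0^+}\lambda(F^{(r)})/\psi(r)=\mu'(F)$$
for every compact $F\subset\Ex$ with $\mu'(\partial_\Ex F)=0$. It is called \emph{$d$-dimensional} when $\psi(r)=r^{1-d}$.

\begin{Theorem}\label{Mink}
In the plane and in the half-plane, the following hold almost surely.
\begin{enumerate}
\item[(i)] The support of $\mu$ is $\Ex$.
\item[(ii)] The local time $\mu$ is the Minkowski content measure on $\Ex$ with normalization $p(2r)$. In particular, (\ref{main}) holds for all compact intervals.
\end{enumerate}
\end{Theorem}
\begin{proof}
(i) Let $K\to\infty$ in Theorem \ref{visit}. By stationarity, $\PP[\Ex\cap J\ne\emptyset,\ \mu(J)=0]=0$ for every compact interval $J$ with $0<|J|\le1$. Applying this to all rational intervals gives $\Ex\subset\supp\mu$. The opposite inclusion was noted in Section \ref{S2}.

(ii) Define the measure
$$X_\eps(J)=p(\eps)^{-1}\lambda\{t\in J:\Ex\cap[t,t+\eps]\ne\emptyset\}.$$
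For small $\eps$, let $K$ be the largest integer with $8^K\le\eps^{-1/200}$. Then $n_K\le\eps^{-2}$ by (\ref{tau}). Let $U$ be as in Corollary \ref{approx}. By that corollary and (\ref{pasymp}),
$$\EE\Big|\frac{\ind\{\Ex\cap[0,\eps]\ne\emptyset\}}{p(\eps)}-\frac{\ind_U}{\PP[U]}\Big|\lesssim e^{-c\sqrt K}.$$
Stationarity and Corollary \ref{finite} now give, for every interval $J$ with $|J|\le1$,
\begin{equation}\label{rate}
\EE|X_\eps(J)-\mu(J)|\lesssim\exp\big(-c\sqrt{\ln(1/\eps)}\big).
\end{equation}
For each $k\ge1$, this bound is summable along $\eps_j=e^{-j/k}$. So $X_{\eps_j}(J)\to\mu(J)$ a.s.

We interpolate between these values as in \cite{LR,Zhan}. By stationarity,
$$p(\eps+h)-p(\eps)=\PP[\Ex\cap[-\eps,0]=\emptyset,\ \Ex\cap(0,h]\ne\emptyset],$$
which is nonincreasing in $\eps$. So $p$ is concave, and $p(\eps)/\eps$ is nonincreasing. For $\eps_{j+1}\le\eps\le\eps_j$, it follows that
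$$e^{-1/k}X_{\eps_{j+1}}(J)\le X_\eps(J)\le e^{1/k}X_{\eps_j}(J).$$
Since $k$ is arbitrary, $X_\eps(J)\to\mu(J)$ a.s.\ as $\eps\to0^+$. Taking all rational $J$, we see that a.s.\ $X_\eps\to\mu$ vaguely. The measure $p(2r)^{-1}\lambda|_{\Ex^{(r)}}$ is the translate of $X_{2r}$ by $r$, so it also converges vaguely to $\mu$.

Work on this event, and let $F\subset\Ex$ be compact with $\mu(\partial_\Ex F)=0$. For $r<\eta$ we have $F^{(r)}\subset\Ex^{(r)}\cap F^{(\eta)}$. Hence
$$\limsup_{r\to0^+}\lambda(F^{(r)})/p(2r)\le\mu(F^{(\eta)}),$$
and the right side decreases to $\mu(F)$ as $\eta\to0$. Next let $O=\R\sem\lin{\Ex\sem F}$, so that $\mu(O)=\mu(F\sem\partial_\Ex F)=\mu(F)$. If $O'$ is open with compact closure in $O$, then $\Ex^{(r)}\cap O'\subset F^{(r)}$ for small $r$. So the lower limit is at least $\mu(O')$. Letting $O'$ increase to $O$ proves (ii). Since $\mu$ is atomless, we may take $F=\Ex\cap I$ for any compact interval $I$.
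\end{proof}

\begin{Corollary}
(i) In the half-plane, the $5/9$-dimensional Minkowski content measure on $\Ex$ a.s.\ exists, and is a deterministic positive multiple of $\mu$.

(ii) In the plane, the same holds with normalization $\alpha(r^{-4/3})$. It holds with normalization $r^{5/36}$ if and only if $n^{5/48}\alpha(n)$ has a positive finite limit.
\end{Corollary}
\begin{proof}
Combine Theorem \ref{Mink} (ii) with Corollary \ref{power} and Lemma \ref{ratio} (ii). For the ``only if'' part, note that $\mu[0,1]>0$ with positive probability.
\end{proof}

\end{document}
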